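\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\MSC#1{{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{Mathematics Subject Classification (2020):} #1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\bL{\bar{\mathcal L}}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}

\begin{document}

\baselineskip=16pt

\title{On dual line covers, two--character sets and tight sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\MSC{Primary 51E20; Secondary 51E12, 51A50}

\begin{abstract}
A set $\cL$ of lines of $\PG(r,q)$, or of a polar space of $\PG(r,q)$, is an {\em $m$--cover} if each point of that space lies on $m$ members of $\cL$. Over $\GF(q^2)$ these lines fill a point set $\bL$ of $\PG(r,q^2)$. Cossidente and Pavese proved that $\bL$ is a two--character set precisely when $\cL$ is $(r-2)$--dual. They also obtained four similar criteria for $\bL$ to be a tight set of a Hermitian, symplectic or parabolic polar space.

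We give a short proof of all five results. The second character is found by making the same double count on $\bL$ and on $\PG(r,q)$, and this comparison also settles the four polar cases together. As a by--product, the dual covers of parabolic type $I$ and of parabolic type $II$ turn out to be the same.
\end{abstract}

\section{Introduction}

This note is concerned with the point sets of $\PG(r,q^2)$ that arise from line covers of a Baer subgeometry, or of a polar space lying in it. Dimensions are projective. We write $\theta_{n,q}=(q^{n+1}-1)/(q-1)$, abbreviated to $\theta_n$ when the second index is $q$; thus $\theta_{-1}=0$.

A point set of a projective space is a {\em two--character set} if its intersections with the hyperplanes have exactly two sizes, called its {\em characters}. These sets correspond to projective two--weight codes, see \cite{CK,D}. {\em Tight sets} go back to Payne \cite{SP} for generalized quadrangles and to \cite{KD,BKLP} for polar spaces of any rank. Their definition is recalled in Section \ref{polar}.

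Let $\cL$ be an $m$--cover and let $\bL$ be the union of its lines, extended to $\GF(q^2)$. In \cite{CP} Cossidente and Pavese introduced $(r-2)$--dual covers and showed that they are the covers of $\PG(r,q)$ for which $\bL$ is a two--character set \cite[Theorem 2.3]{CP}. For covers of $\cW(r,q)$ and $\cQ(r,q)$ they characterized in a similar way when $\bL$ is tight \cite[Theorems 3.2, 3.5, 4.9, 4.10]{CP}, extending a result of Pavese \cite{P} on $\cW(3,q)$. In the projective case they determine the second character by substitution in a quoted quadratic relation between the size and the characters of a two--character set. They treat the polar cases one at a time, using among other things results of \cite{BKLP} on $m$--ovoids and a description of the orbits of an orthogonal group. We know of no other proof of these theorems.

In Section \ref{projective} we replace the quadratic relation by a proportion: a hyperplane with the second character contains the same fraction of $\bL$ as of $\PG(r,q)$. The reason is that all points of a two--character set lie on equally many hyperplanes of a given character. This fact is classical and underlies the duality of two--weight codes \cite{CK,D}; what we add is its use on $\bL$ and on the subgeometry at once. The incidence counts of Lemma \ref{count} are essentially those of \cite{CP}, and are proved here in a form that serves every case.

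In Section \ref{polar} the same comparison, made with weights, gives the four polar theorems in a single proof. It shows moreover that the dual property has to be tested on the lines of $\cL$ only, so that the two parabolic types of \cite{CP} coincide. No result of \cite{CP} is assumed. Beyond elementary facts on quadrics we use only Witt's theorem.

\section{$(r-2)$--dual covers of projective spaces}\label{projective}

Let $r\ge3$ and regard $\Sigma=\PG(r,q)$ as the set of points of $\PG(r,q^2)$ fixed by the involution $\tau$ that raises coordinates to the $q$--th power. The points of $\Sigma$ are called {\em real}. A line $\ell$ of $\Sigma$ extends to a line $\bar\ell$ of $\PG(r,q^2)$, and a non--real point $P$ lies on exactly one extended line, namely $\langle P,\tau(P)\rangle$.

The equation of a hyperplane $\Pi$ of $\PG(r,q^2)$ splits into two linear equations over $\GF(q)$. Hence $\Pi\cap\Sigma$ is either a hyperplane of $\Sigma$, in which case $\Pi$ is called {\em real}, or an $(r-2)$--space of $\Sigma$. Every $(r-2)$--space of $\Sigma$ arises in this way.

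Let $\cP$ be a set of $\theta_d$ real points, $d\ge3$, and let $\cL$ be a set of lines of $\Sigma$, contained in $\cP$, such that each point of $\cP$ is on exactly $m\ge1$ of them. The reader interested only in the projective case may take $\cP=\Sigma$ and $d=r$. Let $\bL=\bigcup_{\ell\in\cL}\bar\ell$, let $\chi$ be the characteristic function of $\bL$, and put
$$
i=m(q^2-q)+q+1,\qquad \beta=\frac{i\,\theta_{d-2}}{q+1},\qquad \alpha=\beta+q^{d-1},\qquad x_0=\frac{m\,\theta_{d-4}}{q+1}.
$$

\begin{lemma}\label{count}
Let $\Pi$ be a hyperplane of $\PG(r,q^2)$ containing exactly $x$ lines of $\cL$. Then
\begin{itemize}
\item[$i)$] $\beta/|\bL|=\theta_{d-2}/\theta_d$,
\item[$ii)$] if $\Pi$ is real and $|\Pi\cap\cP|=\theta_{d-1}$, then $|\Pi\cap\bL|=\alpha$,
\item[$iii)$] if $|\Pi\cap\cP|=\theta_{d-2}$, then $|\Pi\cap\bL|=\beta+q^2(x-x_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\kappa=\theta_{d-2}/(q+1)$, so that $\beta=i\kappa$. From $(q+1)|\cL|=m\theta_d$ and $\theta_n=q\theta_{n-1}+1$ we have
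$$
|\cL|=m(q^2\kappa+1),\qquad \theta_{d-1}=q(q+1)\kappa+1,\qquad m\kappa=q^2x_0+m .
$$

$i)$ Each line of $\cL$ contributes $q^2-q$ non--real points of its own. Hence $|\bL|=\theta_d+(q^2-q)|\cL|=i\theta_d/(q+1)$.

$ii)$ A line of $\cL$ has either $q+1$ real points in $\Pi$ or just one. Hence $|\cL|+qx=m\theta_{d-1}$, that is, $x=m\kappa$. Only these $x$ lines contribute non--real points to $\Pi$, so $|\Pi\cap\bL|=\theta_{d-1}+(q^2-q)m\kappa=q^{d-1}+i\kappa$.

$iii)$ An extended line has either $q^2+1$ points in $\Pi$ or just one. Summing over $\cL$ counts the real points of $\Pi\cap\bL$ exactly $m$ times and the others once. Hence
$$
|\Pi\cap\bL|=|\cL|+q^2x-(m-1)(q+1)\kappa=i\kappa-m\kappa+m+q^2x=\beta+q^2(x-x_0). \qedhere
$$
\end{proof}

For the rest of this section $\cP=\Sigma$ and $d=r$. As in \cite{CP}, we call $\cL$ an {\em $m$--cover of $\PG(r,q)$} when $0<m<\theta_{r-1}$. Thus $\bL$ is neither empty nor the whole of $\PG(r,q^2)$.

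\begin{defin}[\cite{CP}]
An $m$--cover of $\PG(r,q)$ is {\em $(r-2)$--dual} if the number of its lines in any $(r-2)$--space of $\PG(r,q)$ is $x_0$ or $x_0+q^{r-3}$.
\end{defin}

\begin{theorem}[{\cite[Theorem 2.3]{CP}}]\label{main}
An $m$--cover $\cL$ of $\PG(r,q)$ is $(r-2)$--dual if and only if $\bL$ is a two--character set of $\PG(r,q^2)$.
\end{theorem}
\begin{proof}
By Lemma \ref{count}, a real hyperplane meets $\bL$ in $\alpha$ points. A non--real hyperplane $\Pi$ meets $\bL$ in $\beta$ or $\alpha$ points exactly when $\Pi\cap\Sigma$ contains $x_0$ or $x_0+q^{r-3}$ lines of $\cL$, respectively. So $\cL$ is $(r-2)$--dual if and only if every hyperplane meets $\bL$ in $\alpha$ or $\beta$ points.

Two distinct points lie on $\theta_{r-2,q^2}$ hyperplanes, and a single point lies on $q^{2r-2}$ more. Hence, for every point $R$,
\begin{equation}\label{star}
\sum_{\Pi\ni R}|\Pi\cap\bL|=\theta_{r-2,q^2}\,|\bL|+q^{2r-2}\chi(R).
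\end{equation}
Since $\chi$ is not constant, neither is $|\Pi\cap\bL|$. Therefore an $(r-2)$--dual cover gives a two--character set.

Conversely, let $\bL$ have characters $\alpha$ and $\gamma\ne\alpha$, and let $N>0$ be the number of hyperplanes of character $\gamma$. The sum in \eqref{star} has the same value and the same number of terms for all $R\in\bL$. So all points of $\bL$ lie on the same number $c$ of these $N$ hyperplanes. None of them is real, so each has $\theta_{r-2}$ points in $\Sigma$. Counting their incidences with the points of $\bL$, and then with the points of $\Sigma\subset\bL$, we get
$$
N\gamma=c\,|\bL|,\qquad N\theta_{r-2}=c\,\theta_r .
$$
Thus $\gamma/|\bL|=\theta_{r-2}/\theta_r$, and $\gamma=\beta$ by Lemma \ref{count}, $i)$.
\end{proof}

\section{$(r-2)$--dual covers of symplectic and parabolic type}\label{polar}

Let $B$ be a non--degenerate bilinear form on $\GF(q)^{r+1}$ of one of the following two kinds, and let $\perp$ be its polarity.
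\begin{itemize}
\item {\em Symplectic case:} $r\ge3$ is odd, $B$ is alternating, $\cP=\cW(r,q)$ and $d=r$.
\item {\em Parabolic case:} $r\ge4$ is even, $q$ is odd, $B$ is symmetric, $\cP=\cQ(r,q)$ and $d=r-1$.
\end{itemize}
We identify a polar space with its point set, so that $|\cP|=\theta_d$ in both cases. Let $\cL$ be an {\em $m$--cover of $\cP$}, that is, a set of totally isotropic lines with exactly $m\ge1$ of them through each point of $\cP$. We keep the notation $i,\alpha,\beta,x_0,\chi$ of Section \ref{projective}.

Over $\GF(q^2)$ the form $B$ defines a polar space $\cP'$, which is $\cW(r,q^2)$ or $\cQ(r,q^2)$. The form $B(u,\tau(v))$ is Hermitian up to a scalar factor and defines a Hermitian variety $\cH(r,q^2)$. Let $\cS$ be either $\cP'$ or $\cH(r,q^2)$. Then $\cS\cap\Sigma=\cP$ and $\bL\subseteq\cS$. The polar hyperplane $P^*$ of a point $P$ with respect to $\cS$ is $P^\perp$ or $\tau(P)^\perp$, respectively. In either case $P^*=P^\perp$ is real if $P$ is real, while $P^*$ meets $\Sigma$ in $\ell^\perp$ if $P$ is a non--real point of $\bar\ell$.

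A subset $\mathcal X$ of $\cS$ is {\em $j$--tight} if, for every $P\in\cS$,
$$
|P^*\cap\mathcal X|=
\begin{cases}
j\,\theta_{\frac{d-3}{2},q^2}+q^{d-1} & \mbox{ if } P\in\mathcal X,\\
j\,\theta_{\frac{d-3}{2},q^2} & \mbox{ if } P\notin\mathcal X.
\end{cases}
$$
Since $\theta_{\frac{d-3}{2},q^2}=\theta_{d-2}/(q+1)$, the two values for $j=i$ are $\alpha$ and $\beta$.

For a line $\ell$ of $\Sigma$, let $x(\ell)$ be the number of lines of $\cL$ in $\ell^\perp$, and put
$$
e(\ell)=
\begin{cases}
x(\ell)-x_0-q^{d-3} & \mbox{ if } \ell\in\cL,\\
x(\ell)-x_0 & \mbox{ if } \ell\notin\cL.
\end{cases}
$$

\begin{defin}[\cite{CP}]\label{types}
An $m$--cover of $\cW(r,q)$ is {\em $(r-2)$--dual of symplectic type} if $e(\ell)=0$ for all lines $\ell$ of $\cW(r,q)$. An $m$--cover of $\cQ(r,q)$ is {\em $(r-2)$--dual of parabolic type $I$} if $e(\ell)=0$ whenever $|\ell\cap\cQ(r,q)|\in\{0,2,q+1\}$, and {\em of parabolic type $II$} if $e(\ell)=0$ whenever $|\ell\cap\cQ(r,q)|\in\{0,q+1\}$.
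\end{defin}

In the symplectic case one could also let $\ell$ range over all lines of $\Sigma$; Theorem \ref{tight} shows that this makes no difference. A line of $\Sigma$ is {\em tangent} if it has exactly one point in $\cP$.

\begin{lemma}\label{sections}
Let $P\in\cP$ and let $\ell$ be a line of $\Sigma$. Then
\begin{itemize}
\item[$i)$] $|P^\perp\cap\cP|=\theta_{d-1}$, and $|\ell^\perp\cap\cP|=\theta_{d-2}$ if $\ell$ is not tangent,
\item[$ii)$] $\bar\ell$ contains a non--real point of $\cP'\cup\cH(r,q^2)$ if and only if $\ell$ is not tangent.
\end{itemize}
\end{lemma}
\begin{proof}
In the symplectic case $\cP=\Sigma$, $\cP'=\PG(r,q^2)$ and no line is tangent, so there is nothing to prove. Consider the parabolic case.

$i)$ The section $P^\perp\cap\cP$ is a cone with vertex $P$ over a $\cQ(r-2,q)$ and has $1+q\theta_{r-3}=\theta_{d-1}$ points. If $\ell$ is external or secant, then $\ell^\perp\cap\cP$ is a $\cQ(r-2,q)$. If $\ell\subset\cP$, it is a cone with vertex $\ell$ over a $\cQ(r-4,q)$, the base being empty for $r=4$. Both have $\theta_{r-3}=q+1+q^2\theta_{r-5}$ points.

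$ii)$ Let $u,v$ be an orthogonal basis of $\ell$, with $a=B(u,u)$ and $b=B(v,v)$. The non--real points of $\bar\ell$ are the points $\langle u+\omega v\rangle$ with $\omega\in\GF(q^2)\setminus\GF(q)$. Such a point is on $\cP'$ when $a+b\omega^2=0$, and on $\cH(r,q^2)$ when $a+b\omega^{q+1}=0$. The line $\ell$ is tangent precisely when exactly one of $a,b$ is zero, and then neither equation can hold. If $a=b=0$, both hold. If $ab\ne0$, the second has $q+1$ roots in $\GF(q^2)$, at most two of them in $\GF(q)$.
\end{proof}

We shall use the following consequence of Witt's theorem \cite[Chapter 7]{T}: the isometry group of $\cS$ is transitive on points, on ordered pairs of distinct collinear points, and on ordered pairs of non--collinear points.

\begin{theorem}\label{tight}
For an $m$--cover $\cL$ of $\cP$ the following are equivalent:
\begin{itemize}
\item[$a)$] $e(\ell)=0$ for every $\ell\in\cL$,
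\item[$b)$] $e(\ell)=0$ for every non--tangent line $\ell$ of $\Sigma$,
\item[$c)$] $\bL$ is an $i$--tight set of $\cH(r,q^2)$,
\item[$d)$] $\bL$ is an $i$--tight set of $\cP'$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\cS$ be $\cP'$ or $\cH(r,q^2)$. For $P\in\cS$ put
$$
w(P)=|P^*\cap\bL|-\beta-q^{d-1}\chi(P),
$$
so that $\bL$ is $i$--tight in $\cS$ if and only if $w=0$. By Lemmas \ref{count} and \ref{sections},
$$
w(P)=
\begin{cases}
0 & \mbox{ if $P$ is real},\\
q^2e(\ell) & \mbox{ if $P$ is a non--real point of } \bar\ell .
\end{cases}
$$
Hence, for either choice of $\cS$, condition $a)$ says that $w$ vanishes on $\bL$. By Lemma \ref{sections}, $ii)$, condition $b)$ is equivalent to $c)$ and $d)$ together. It therefore suffices to show that if $w$ vanishes on $\bL$, then it vanishes on $\cS$.

Suppose that $w$ vanishes on $\bL$, that is, $|R^*\cap\bL|=\alpha$ for all $R\in\bL$. For such a point $R$,
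$$
\sum_{P\in\cS\cap R^*}w(P)=\sum_{Z\in\bL}|\cS\cap R^*\cap Z^*|-\beta\,|\cS\cap R^*|-q^{d-1}\alpha .
$$
By Witt's theorem $|\cS\cap R^*\cap Z^*|$ depends only on whether $Z=R$, $Z\in R^*\setminus\{R\}$ or $Z\notin R^*$. These cases occur $1$, $\alpha-1$ and $|\bL|-\alpha$ times. So the sum has the same value $c$ for all $R\in\bL$.

Now add these sums over $R\in\bL$, and then over $R\in\cP\subset\bL$. A point $P$ with $w(P)\ne0$ is non--real, so $|P^*\cap\cP|=\theta_{d-2}$ by Lemma \ref{sections}. We obtain
$$
\sum_{P\in\cS}w(P)\,|P^*\cap\bL|=c\,|\bL|,\qquad \sum_{P\in\cS}w(P)\,\theta_{d-2}=c\,\theta_d .
$$
By Lemma \ref{count}, $i)$, the second equation reads $\sum_{P}w(P)\beta=c\,|\bL|$. Subtract it from the first. Since $\chi(P)=0$ whenever $w(P)\ne0$,
$$
0=\sum_{P\in\cS}w(P)\bigl(|P^*\cap\bL|-\beta\bigr)=\sum_{P\in\cS}w(P)^2 ,
$$
and $w=0$.
\end{proof}

Each of the three properties in Definition \ref{types} follows from $b)$ and implies $a)$. This gives Theorems 3.2, 3.5, 4.9 and 4.10 of \cite{CP}, in the following form.

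\begin{cor}
Let $i=m(q^2-q)+q+1$.
\begin{itemize}
\item[$i)$] An $m$--cover $\cL$ of $\cW(r,q)$ is $(r-2)$--dual of symplectic type if and only if $\bL$ is $i$--tight in $\cH(r,q^2)$, if and only if $\bL$ is $i$--tight in $\cW(r,q^2)$.
\item[$ii)$] An $m$--cover $\cL$ of $\cQ(r,q)$, $q$ odd, is $(r-2)$--dual of parabolic type $I$ if and only if it is of parabolic type $II$. This happens if and only if $\bL$ is $i$--tight in $\cH(r,q^2)$, if and only if $\bL$ is $i$--tight in $\cQ(r,q^2)$.
\end{itemize}
\end{cor}

\begin{remark}
That tightness can be tested on the points of the set itself is known for arbitrary point sets of a polar space. It is the case of equality in the bound on the average number of collinear points, see \cite{SP,KD,BKLP}. For $\bL$, the presence of the subset $\cP$ reduces this to the double count above.
\end{remark}

\end{document}
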